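\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cX}{\mathcal X}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ddb}{i\partial\bar\partial}

\title[Balanced metrics on conifold transitions]{A short construction of balanced metrics on conifold transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Fu, Li and Yau that conifold
transitions of K\"ahler Calabi-Yau threefolds carry balanced metrics.
Grauert's direct image theorem supplies a closed form on the total space of
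the smoothing that has type $(2,2)$ on each fiber, and an explicit cut-off
makes it positive. No estimate on the degenerating fibers is needed. The
method extends to all balanced threefolds satisfying the
$\partial\dbar$-lemma.
\end{abstract}

\maketitle

\section{Introduction}

We give a new and short proof that balanced metrics exist on the threefolds
obtained from K\"ahler Calabi-Yau threefolds by conifold transitions.

A hermitian form $\omega$ on a complex threefold is \emph{balanced} if
$d\omega^2=0$. Call a real $(2,2)$-form \emph{positive} if it restricts to a
positive volume form on every complex $2$-plane. Michelsohn \cite{Mi} showed
that a smooth positive $(2,2)$-form on a threefold is the square of a unique
smooth hermitian form. Finding a balanced metric therefore means finding a
closed positive $(2,2)$-form.

Such forms need not survive a small deformation of the complex structure
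\cite{AB}. They do survive when the manifold satisfies the
$\partial\dbar$-lemma \cite{Wu}; see also \cite{FY}. By this lemma we mean that
a $d$-closed form of pure type which is $d$-, $\partial$- or $\dbar$-exact is
$\partial\dbar$-exact. It holds on compact K\"ahler manifolds \cite{DGMS}.
Our concern is with deformations that pass through a singular space.

\begin{defi}\label{def}
A \emph{conifold transition} $Y\to X_0\rightsquigarrow X_t$ is given by
\begin{enumerate}
\item a compact complex threefold $Y$ and disjoint smooth rational curves
$E_1,\dots,E_\ell\subset Y$, each with normal bundle $\cO(-1)^{\oplus2}$;
\item the contraction $\pi:Y\to X_0$ of these curves to ordinary double points
$p_1,\dots,p_\ell$;
\item a proper flat holomorphic map $f:\cX\to\Delta$ to a disk, whose fiber
over $0$ is $X_0$ and whose other fibers $X_t$ are smooth.
\end{enumerate}
The space $\cX$ is allowed to be singular at the points $p_k$.
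\end{defi}

As in \cite{FLY}, \emph{Calabi-Yau} means that the canonical bundle is trivial
and the fundamental group is finite.

\begin{theo}[Fu-Li-Yau \cite{FLY}]\label{main}
If $Y\to X_0\rightsquigarrow X_t$ is a conifold transition of a K\"ahler
Calabi-Yau threefold $Y$, then $X_t$ has a smooth balanced metric for every
sufficiently small $t\ne0$.
\end{theo}

The theorem covers, for instance, the complex structures on
$\#_k(S^3\times S^3)$, $k\geq 2$, constructed in \cite{Fr,LT}.

The proof in \cite{FLY} glues the Ricci-flat metrics of Candelas and de la Ossa
\cite{CO} into $X_t$ and corrects the result by solving a fourth order elliptic
equation. Most of the work goes into bounding the correction as $t\to0$, using
curvature estimates, Moser iteration, weighted Bochner formulas and a vanishing
theorem for $L^2$-cohomology. Collins, Picard and Yau \cite[Appendix A]{CPY}
reprove the gluing on $X_0$. Their account of the passage to $X_t$, like the one
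in \cite{FPS}, rests on \cite{FLY}, and we know of no other proof of that step.
The opposite passage, from a singular space to its resolutions, is studied in
\cite{GS,FX}.

Our proof constructs one form on the total space, in three steps. Let $\omega$
be a K\"ahler form on $Y$.

First, we find a closed real $4$-form $\Psi$ on $\cX$ that vanishes near the
nodes, has type $(2,2)$ on every fiber, and represents $[\omega^2]$ on $Y$. The
obstruction lies in a finitely generated $\CC\{t\}$-module, which is zero by
Nakayama's lemma. We need no bound on $\Psi$, because the $\partial\dbar$-lemma
on $Y$ gives $\omega^2=\Psi|_Y+\ddb\beta$ whatever its size.

Second, we cut off $\beta$ near the curves $E_k$, so that it extends to $\cX$.
The resulting loss of positivity is made up by a multiple of
\[
\ddb\rho^\lambda\wedge\ddb\log\rho ,
\]
where $\rho$ is the squared distance to the node in a local embedding of $\cX$.
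The multiple does not depend on $\lambda$, while the form tends to zero away from
the node as $\lambda\to0$. So this form can be cut off in its turn.

Third, the form just displayed is positive on all the fibers near the node at
once. Positivity on the rest of $X_t$ follows from positivity on $X_0$ by
continuity.

Two ideas are taken from \cite{FLY}: changing $\omega^2$ by
$\partial\dbar$-exact cut-offs and compensating with a radial form, and using
$H^{1,3}(Y)=0$ to remove components of the wrong type. The introduction of
\cite{FLY} also suggests working with a smooth metric on $\cX$, but leaves the
required estimate open. Our first step is analogous to Bingener's treatment of
deformations of K\"ahler spaces \cite{Bi}, where the obstruction lies in
$R^2f_*\cO_\cX$. The use of $\rho^\lambda$ with small $\lambda$ is a version of
the familiar logarithmic cut-off.

Beyond existence, the construction of \cite{FLY} shows that the metrics can be
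taken close to the Ricci-flat models near the nodes, which is important in
\cite{CPY,FPS}. We do not recover this additional information. On the other
hand, a little linear algebra removes the K\"ahler and Calabi-Yau hypotheses.
This answers \cite[Question 1.5]{FLY} for conifold transitions.

\begin{theo}\label{general}
The conclusion of Theorem \ref{main} holds whenever $Y$ is balanced and
satisfies the $\partial\dbar$-lemma.
\end{theo}

Theorem \ref{main} is proved in Sections 2 to 4, and Theorem \ref{general} in
Section 5. No result of \cite{FLY} is used.

\section{Positive forms near a conifold singularity}

We write
\[
E=\textstyle\bigcup_k E_k,\qquad \Lambda=\{p_1,\dots,p_\ell\},\qquad
M=Y\setminus E=X_0\setminus\Lambda,\qquad \cX^*=\cX\setminus\Lambda,
\]
and regard $t=f$ as a function on $\cX$. A flat map with smooth fibers is a
submersion, so $\cX^*$ is a complex fourfold and $f|_{\cX^*}$ is a submersion.

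We recall the standard local model (see \cite{Gr2,Fr}). A neighborhood of $E_k$
in $Y$ is biholomorphic to a neighborhood of the zero section of
$\cO(-1)^{\oplus2}$. This bundle has two charts, $(z,u,v)$ and
$(z',u',v')=(z^{-1},zu,zv)$. The functions
\[
w=(u,v,zu,zv)=(z'u',z'v',u',v')
\]
identify the germ $(X_0,p_k)$ with the vertex of the cone $w_1w_4=w_2w_3$ in
$\CC^4$. Extend them holomorphically to a neighborhood of $p_k$ in $\cX$.
Together with $t$ they generate the maximal ideal at $p_k$, so $(w,t)$ embeds
a neighborhood of $p_k$ in $\CC^5$. Near each $p_k$ we put
\[
\rho=|w|^2+|t|^2 .
\]
For small $c\in(0,1)$, the set $V(c)=\{\rho<c\}\subset\cX$ is a disjoint union
of relatively compact neighborhoods of the $p_k$. Let
$U(c)=\pi^{-1}(V(c)\cap X_0)\subset Y$. On $U(c)$ we have
\begin{equation}\label{rho}
\rho=(1+|z|^2)(|u|^2+|v|^2),
\end{equation}
and the same formula holds in the primed chart.

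On $\CC^5\setminus\{0\}$ consider the semi-positive $(1,1)$-forms
\[
\eta=\ddb\log\rho,\qquad \xi=i\partial\log\rho\wedge\dbar\log\rho .
\]
Their sum $g=\eta+\xi=\rho^{-1}\ddb\rho$ is a hermitian metric. For
$0<\lambda\le1$ put
\begin{equation}\label{kappa}
\kappa_\lambda=\ddb\rho^\lambda=\rho^\lambda(\lambda\eta+\lambda^2\xi),\qquad
P_\lambda=\kappa_\lambda\wedge\eta=\ddb\bigl((\rho^\lambda-1)\eta\bigr).
\end{equation}
Inequalities between real $(2,2)$-forms are understood on every complex
$2$-plane. Recall that a product of two semi-positive $(1,1)$-forms is $\ge0$.

\begin{lemm}\label{pos}
For $0<\lambda\le 1$ we have $P_\lambda\ge\frac12\lambda^2\rho^\lambda g^2$. In
particular, $P_\lambda$ is positive on $(X_t\cap V(c))\setminus\Lambda$ for
every $t$.
\end{lemm}

\begin{proof}
By \eqref{kappa}, $\kappa_\lambda\ge\lambda^2\rho^\lambda g$. Since $\xi^2=0$,
we have $2g\wedge\eta=g^2+\eta^2\ge g^2$.
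\end{proof}

Fix a smooth function $\phi:\RR\to[0,1]$ with $\phi=0$ on $(-\infty,\frac13]$
and $\phi=1$ on $[\frac23,\infty)$, and put $F_\lambda=\phi(\rho^\lambda)$. The
next lemma is the only estimate in the paper. It takes place on $Y$.

\begin{lemm}\label{cut}
Let $\beta$ be a smooth real $(1,1)$-form on $Y$, and let $\delta>0$ be small.
There is a constant $A>0$ such that, for all $0<\lambda\le1$,
\[
\ddb(F_\lambda\beta)+AP_\lambda>F_\lambda\,\ddb\beta
\qquad\text{on } U(\delta)\setminus E .
\]
\end{lemm}

\begin{proof}
By the symmetry between the two charts, we may work where $|z|\le1$. We write
$F=F_\lambda$, take norms with respect to $g|_M$, and denote by $C$ various
constants independent of $\lambda$. We have
\[
\partial F=\lambda\rho^\lambda\phi'(\rho^\lambda)\,\partial\log\rho,\qquad
\ddb F=\phi'(\rho^\lambda)\,\kappa_\lambda
+\phi''(\rho^\lambda)\,\lambda^2\rho^{2\lambda}\xi .
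\]
As $\rho<1$, \eqref{kappa} gives
$\lambda^2\rho^{2\lambda}\xi\le\kappa_\lambda\le g$. Also $\xi\le g$. Hence
\begin{equation}\label{F}
-C\kappa_\lambda\le\ddb F\le C\kappa_\lambda,\qquad |\partial F|+|\ddb F|\le C .
\end{equation}

Let $\theta=i\,dz\wedge d\bar z$. Taking $\ddb\log$ of \eqref{rho} gives
$\eta\ge(1+|z|^2)^{-2}\theta$, and $u,v$ are two of the components of $w$.
Therefore
\[
\theta\le4\eta\le4g,\qquad
i\,du\wedge d\bar u+i\,dv\wedge d\bar v\le\ddb\rho=\rho g .
\]
Thus $|dz|\le C$ and $|du|+|dv|\le C\sqrt\rho$. Write $\beta=b\,\theta+\beta'$,
where the real function $b$ is the coefficient of $\theta$ in the coordinates
$(z,u,v)$. The coefficients of $\beta$ and $d\beta$ are bounded on the compact
set $\{|z|\le1,\ \rho\le\delta\}$. Every monomial of $\beta'$, $\partial\beta$
and $\dbar\beta$ contains one of $du,dv,d\bar u,d\bar v$. So
\begin{equation}\label{beta}
|b|\le C,\qquad |\beta'|+|\partial\beta|+|\dbar\beta|\le C\sqrt\rho .
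\end{equation}

Now expand
\begin{gather*}
\ddb(F\beta)-F\,\ddb\beta=b\,\ddb F\wedge\theta+R,\\
R=\ddb F\wedge\beta'+i\partial F\wedge\dbar\beta-i\dbar F\wedge\partial\beta .
\end{gather*}
By \eqref{F} and \eqref{beta},
\[
b\,\ddb F\wedge\theta\ge-C\kappa_\lambda\wedge\theta\ge-4CP_\lambda ,
\]
and $|R|\le C\sqrt\rho$. Moreover, $R$ vanishes unless
$\frac13\le\rho^\lambda\le\frac23$. In that region Lemma \ref{pos} gives
\[
R\ge-C\sqrt\rho\;g^2\ge
-6C\,\lambda^{-2}\bigl(\tfrac23\bigr)^{1/(2\lambda)}P_\lambda .
\]
The function $\lambda^{-2}(\frac23)^{1/(2\lambda)}$ is bounded on $(0,1]$. Since
$P_\lambda>0$, any sufficiently large $A$ will do.
\end{proof}

\section{Balanced metrics on the smoothings}

We call a smooth form on $\cX^*$ \emph{admissible} if it vanishes near
$\Lambda$. Its restriction to $M$ has compact support, so it extends by zero to
a smooth form on $Y$. The following proposition is proved in Section 4.

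\begin{prop}\label{ext}
Assume that $H^{1,3}(Y)=0$, and let $\Phi$ be a closed real $(2,2)$-form on $Y$.
After shrinking $\Delta$, there is an admissible real $4$-form $\Psi$ such that
\begin{enumerate}
\item for every $t$, the restriction $\Psi_t$ of $\Psi$ to
$X_t\setminus\Lambda$ is closed and of type $(2,2)$;
\item $\Phi-\Psi_0$ is $d$-exact on $Y$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\omega$ be a K\"ahler form on $Y$. Since $K_Y$ is trivial and $b_1(Y)=0$,
Hodge theory gives $h^{1,3}=h^{3,1}=h^{0,1}=0$. Apply Proposition \ref{ext} to
$\Phi=\omega^2$. By the $\partial\dbar$-lemma, there is a smooth real
$(1,1)$-form $\beta$ on $Y$ with
\begin{equation}\label{ddb}
\omega^2=\Psi_0+\ddb\beta .
\end{equation}

Fix a small $\delta>0$ such that $\Psi=0$ on $V(2\delta)$, and let $A$ be the
constant of Lemma \ref{cut}. Take a smooth function $\chi$ on $\RR$ that equals
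$1$ on $(-\infty,\delta]$ and $0$ on $[\frac32\delta,\infty)$. The form
\[
\gamma_\lambda=\chi(\rho)\,(\rho^\lambda-1)\,\eta
\]
extends by zero to a smooth real $(1,1)$-form on $\cX^*$. As $\lambda\to0$, the
function $\rho^\lambda-1$ tends to $0$ in $C^2$ on
$\{\delta\le\rho\le2\delta\}$. We may therefore fix $\lambda\in(0,1]$ so small
that $\delta^\lambda>\frac23$ and
\begin{equation}\label{outer}
\omega^2+A\,\ddb\gamma_\lambda>0\qquad\text{on the compact set }
Y\setminus U(\delta).
\end{equation}

Now $F_\lambda=1$ near $\{\rho=\delta\}$, so we can extend $F_\lambda$ from
$U(\delta)$ to $Y$ by the value $1$. The form $F_\lambda\beta$ has compact
support in $M$. Using a partition of unity, extend it to an admissible real
$(1,1)$-form $B$ on $\cX^*$. We define
\[
\Omega=\Psi+\ddb\,(B+A\gamma_\lambda).
\]
On every fiber, $\Omega$ restricts to a closed real $(2,2)$-form. We check its
positivity in three regions.
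\begin{enumerate}
\item[(a)] On $Y\setminus U(\delta)$, \eqref{ddb} gives
$\Omega|_M=\omega^2+A\,\ddb\gamma_\lambda$. This is positive by \eqref{outer}.
\item[(b)] On $U(\delta)\setminus E$ we have $\Psi_0=0$, so $\ddb\beta=\omega^2$.
By Lemma \ref{cut},
\[
\Omega|_M=\ddb(F_\lambda\beta)+AP_\lambda>F_\lambda\,\omega^2\ge0 .
\]
\item[(c)] On a punctured neighborhood of $\Lambda$ in $\cX$, both $\Psi$ and
$B$ vanish, and $\Omega=AP_\lambda$. This is positive on every fiber by
Lemma \ref{pos}.
\end{enumerate}

Let $W$ be the set of points $x\in\cX^*$ at which the restriction of $\Omega$ to
the fiber through $x$ is positive. It is open, because $f$ is a submersion on
$\cX^*$. By (a), (b) and (c), $W\cup\Lambda$ is an open neighborhood of $X_0$ in
$\cX$. Since $f$ is proper, $X_t\subset W$ for all small $t\ne0$. For these $t$,
the form $\Omega|_{X_t}$ is smooth, closed and positive, and its square root is a
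balanced metric.
\end{proof}

\begin{rema}
From \eqref{kappa} one finds
$P_\lambda=\frac4\lambda\,\kappa_{\lambda/2}^2$. So in a fixed neighborhood of
the nodes our metrics are K\"ahler, and equal to a constant multiple of
$\ddb\rho^{\lambda/2}$.
\end{rema}

\section{Proof of Proposition \ref{ext}}

We use Grauert's direct image theorem \cite{Gr1}: the higher direct images of a
coherent sheaf under a proper holomorphic map of complex spaces are coherent.
In particular, if $\cF$ is coherent on $\cX$, then the stalk $(R^qf_*\cF)_0$ is
a finitely generated module over the local ring $\CC\{t\}$. Throughout this
section and the next, we shrink $\Delta$ without further mention.

Let $\cF$ be a coherent sheaf on $\cX$ that is locally free on $\cX^*$. Let
$N^q(\cF)$ be the $q$-th $\dbar$-cohomology of the complex of admissible
$\cF$-valued $(0,\bullet)$-forms, in the direct limit as $\Delta$ shrinks to $0$.
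It is a $\CC\{t\}$-module. Restriction of forms maps it to the compactly
supported Dolbeault group $H^q_c(M,\cF|_M)$ of the vector bundle $\cF|_M$.

\begin{lemm}\label{nak}
For $q\ge2$, the module $N^q(\cF)$ is finitely generated, and the kernel of
$N^q(\cF)\to H^q_c(M,\cF|_M)$ is $tN^q(\cF)$. Consequently, if
$H^q_c(M,\cF|_M)=0$, then $N^q(\cF)=0$.
\end{lemm}

\begin{proof}
For a sheaf $\mathcal G$ on $\cX$, let $\mathcal G_!$ be the subsheaf of
sections that vanish near $\Lambda$. Its stalks are those of $\mathcal G$ on
$\cX^*$, and zero on $\Lambda$. The sheaves of admissible $\cF$-valued
$(0,\bullet)$-forms are a fine resolution of $\cF_!$, so
$N^q(\cF)=(R^qf_*\cF_!)_0$. The quotient $\cF/\cF_!$ has finite support, hence
no higher direct images. Thus $R^qf_*\cF_!=R^qf_*\cF$ for $q\ge2$, and finite
generation follows from Grauert's theorem.

The sequence
\[
0\longrightarrow\cF_!\xrightarrow{\ t\ }\cF_!\longrightarrow(\cF/t\cF)_!
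\longrightarrow0
\]
is exact, because $\cF$ is locally free on $\cX^*$. Its last term is supported
on $X_0$, and has a fine resolution by the $\cF|_M$-valued $(0,\bullet)$-forms on
$M$ that vanish near $\Lambda$. Restriction of forms is a map between the two
resolutions. The long exact sequence of direct images therefore contains
\[
N^q(\cF)\xrightarrow{\ t\ }N^q(\cF)\longrightarrow H^q_c(M,\cF|_M).
\]
This identifies the kernel. The last assertion is Nakayama's lemma.
\end{proof}

\begin{lemm}\label{inj}
Extension by zero gives an injection $H^{1,3}_c(M)\to H^{1,3}(Y)$.
\end{lemm}

\begin{proof}
Let $\alpha$ be a $(1,3)$-form that vanishes on $U(c)$, and suppose
$\alpha=\dbar\nu$ on $Y$. Each component of $U(c)$ is the union of two Stein
open sets, one in each chart, since the function \eqref{rho} is
plurisubharmonic on $\CC^3$. Their intersection is also Stein, so
$H^2(U(c),\Omega^1_Y)=0$ by Mayer-Vietoris. Hence $\nu=\dbar\mu$ on $U(c)$. If
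$\tau\in C_c^\infty(U(c))$ equals $1$ near $E$, then $\nu-\dbar(\tau\mu)$ is a
$\dbar$-primitive of $\alpha$ with compact support in $M$.
\end{proof}

\begin{lemm}\label{top}
Let $\Phi$ be a closed real $4$-form on $Y$. There is a closed admissible real
$4$-form $\Theta$ such that $\Theta^{0,4}=\Theta^{4,0}=0$ and $\Theta|_M$ is
cohomologous to $\Phi$ on $Y$.
\end{lemm}

\begin{proof}
Since $U(c)$ retracts to $E$, the form $\Phi$ is exact on $U(c)$. After
subtracting an exact form, we may assume that $\Phi$ has compact support in an
open set $M'\Subset M$. As in Ehresmann's theorem, the flows of lifts of the
real coordinate vector fields of $\Delta$ give a smooth open embedding
$M'\times\Delta\to\cX^*$ over $\Delta$ that is the identity on $M'\times\{0\}$.
The pull-back of $\Phi$ to $M'\times\Delta$ has support proper over $\Delta$. It
therefore extends by zero to a closed admissible form $\Theta'$ with
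$\Theta'|_M=\Phi$.

The component $(\Theta')^{0,4}$ is $\dbar$-closed because $\dim\cX^*=4$, and
$H^4_c(M,\cO_M)=0$ because $\dim M=3$. By Lemma \ref{nak} with $\cF=\cO_\cX$,
we have $(\Theta')^{0,4}=\dbar\sigma$ for an admissible $(0,3)$-form $\sigma$.
Take $\Theta=\Theta'-d\sigma-d\bar\sigma$.
\end{proof}

Let $\Omega^1_{\cX/\Delta}=\Omega^1_\cX/\cO_\cX\,dt$ be the coherent sheaf of
relative differentials. It is locally free on $\cX^*$ and restricts to
$\Omega^1_M$ on $M$. Put $N=N^3(\Omega^1_{\cX/\Delta})$. Lemmas \ref{nak} and
\ref{inj} show that restriction, followed by extension by zero, gives an
injection
\begin{equation}\label{N}
N/tN\hookrightarrow H^{1,3}(Y).
\end{equation}
If $\Theta$ is a closed admissible $4$-form with $\Theta^{0,4}=0$, then
$\dbar\Theta^{1,3}=0$, so $\Theta^{1,3}$ defines a class in $N$. This class is
zero exactly when
\begin{equation}\label{nu}
\Theta^{1,3}\equiv\dbar\nu\pmod{dt}
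\end{equation}
for some admissible $(1,2)$-form $\nu$. Indeed, an admissible
$\Omega^1_{\cX/\Delta}$-valued $(0,2)$-form lifts to an admissible $(1,2)$-form
by a smooth splitting of $\Omega^1_{\cX^*}\to\Omega^1_{\cX^*/\Delta}$.

\begin{proof}[Proof of Proposition \ref{ext}]
Take $\Theta$ from Lemma \ref{top}. Since $H^{1,3}(Y)=0$, \eqref{N} and
Nakayama's lemma give $N=0$. So \eqref{nu} has an admissible solution $\nu$. Put
\[
\Psi=\Theta-d\nu-d\bar\nu .
\]
This form is real, closed and admissible, and $\Psi_0$ is cohomologous to $\Phi$
on $Y$. It has no components of type $(0,4)$ or $(4,0)$. Its $(1,3)$-component is
divisible by $dt$, and so vanishes on every fiber. By conjugation, so does its
$(3,1)$-component.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Transitions of balanced threefolds}

\begin{proof}[Proof of Theorem \ref{general}]
The argument of Section 3 uses only the equation $d\omega^2=0$, the
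$\partial\dbar$-lemma on $Y$, and the conclusion of Proposition \ref{ext}. It is
thus enough to prove that proposition with the hypothesis $H^{1,3}(Y)=0$
replaced by the $\partial\dbar$-lemma.

We use two consequences of the lemma. First, every class in $H^{1,3}(Y)$ has a
$d$-closed representative: given a $(1,3)$-form $\alpha$, write
$\partial\alpha=\partial\dbar\psi$ and take $\alpha-\dbar\psi$. Second, the
$(1,3)$-component $\dbar\psi^{1,2}+\partial\psi^{0,3}$ of an exact $4$-form
$d\psi$ is $\dbar$-exact, because $\partial\psi^{0,3}$ is closed and
$\partial$-exact.

Choose closed $(1,3)$-forms $\alpha_1,\dots,\alpha_m$ whose classes are a basis
of $H^{1,3}(Y)$. Apply Lemma \ref{top} to $\Phi$ and to the real and imaginary
parts of the $\alpha_j$. We obtain closed admissible forms $\Theta$ (real) and
$\Theta_j$ (complex), without components of type $(0,4)$ or $(4,0)$, whose
restrictions to $M$ are cohomologous on $Y$ to $\Phi$ and $\alpha_j$.

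By the second consequence, the map \eqref{N} sends the class of $\Theta_j^{1,3}$
to $[\alpha_j]$, and the classes of $\Theta^{1,3}$ and $(\bar\Theta_j)^{1,3}$
to $0$. So the former classes generate $N$ by Nakayama's lemma, and the latter
lie in $tN$. Hence there are holomorphic functions $a_k(t)$, $b_{jk}(t)$
vanishing at $0$, and admissible $(1,2)$-forms $\nu$, $\nu_j$, such that modulo
$dt$
\[
\Theta^{1,3}\equiv\sum_ka_k\Theta_k^{1,3}+\dbar\nu,\qquad
(\bar\Theta_j)^{1,3}\equiv\sum_kb_{jk}\Theta_k^{1,3}+\dbar\nu_j .
\]
For small $t$, the $\RR$-linear system $c_k+\sum_j\bar c_jb_{jk}=a_k$ has a
unique solution $c(t)\in\CC^m$. It is smooth in $t$, and $c(0)=0$. Put
\[
\mu=\nu-\sum_j\bar c_j\nu_j,\qquad
\Psi=\Theta-\sum_j\bigl(c_j\Theta_j+\bar c_j\bar\Theta_j\bigr)-d\mu-d\bar\mu .
\]
Then $\Psi$ is real and admissible. The $c_j$ are constant on each fiber, so
$\Psi_t$ is closed, and its $(1,3)$-component is the restriction of
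\[
\sum_k\Bigl(a_k-c_k-\sum_j\bar c_jb_{jk}\Bigr)\Theta_k^{1,3}=0 .
\]
Thus $\Psi_t$ has type $(2,2)$. Finally, $c(0)=0$ shows that $\Psi_0$ is
cohomologous to $\Phi$ on $Y$.
\end{proof}

\end{document}
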